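# The Universality Spectrum of Non-supersimple Theories, and the Successor of $\beth_\omega$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Kojman and Shelah proved that a stable unsuperstable theory has no universal model in a regular $\lambda$ with $\mu^+<\lambda<\mu^{\aleph_0}$, and left the case $\lambda=\beth_\omega^+$ open. We extend their theorem to all simple non-supersimple theories and, above $\beth_\omega$, to all non-supersimple NSOP$_1$ theories. We also show that the open case is independent, relative to a supercompact cardinal. In particular, it is consistent that $\aleph_\omega$ is a strong limit, $2^{\aleph_\omega}=\aleph_{\omega+2}$, and every countable stable theory has a universal model in $\aleph_{\omega+1}$.

## §1. Introduction

This paper continues the study, begun in [KjSh 447], of the cardinals in which an unsuperstable theory can have a universal model. Background can be found in [KjSh 409] and [Dz].

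Let $T$ be a complete first order theory with infinite models, and let $|T|\le\lambda$. Write $\mathrm{univ}(\lambda,T)$ for the least size of a family of models of $T$ of cardinality $\lambda$ such that every model of $T$ of cardinality $\lambda$ embeds elementarily into one of them. A universal model exists in $\lambda$ exactly when this number is $1$.

The main theorem of [KjSh 447] gives $\mathrm{univ}(\lambda,T)\ge\mu^{\aleph_0}$ when $T$ is stable unsuperstable and $\mu^+<\lambda=\mathrm{cf}\,\lambda<\mu^{\aleph_0}$. (Taking $\mu=\aleph_0$ gives the range $\aleph_1<\lambda<2^{\aleph_0}$.) On the other hand, a countable stable theory has a saturated model in every $\lambda=\lambda^{\aleph_0}$. Among regular cardinals above $\aleph_1$, this leaves only $\lambda=\mu^+<\mu^{\aleph_0}$ where $\nu^{\aleph_0}<\mu$ for all $\nu<\mu$. The instance $\beth_\omega^+$ is left open in [KjSh 447], and these cardinals reappear as the unresolved "Case 5" of [Sh 622].

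We weaken the hypothesis on $T$, and we settle the case of $\beth_\omega^+$.

**Theorem A.** Suppose $\mu^+<\lambda=\mathrm{cf}\,\lambda<\mu^{\aleph_0}$, $|T|\le\lambda$, and $T$ is not supersimple. Then $\mathrm{univ}(\lambda,T)\ge\mu^{\aleph_0}$ in each of the following cases:

1. $T$ is simple;
2. $T$ is NSOP$_1$ and $\lambda>\beth_\omega$.

**Theorem B.** If a supercompact cardinal is consistent, then each of the following is consistent with $\beth_\omega=\aleph_\omega$ and $2^{\aleph_\omega}=\aleph_{\omega+2}$:

1. every countable stable theory has a universal model in $\aleph_{\omega+1}$;
2. no countable non-supersimple NSOP$_1$ theory has a universal model in $\aleph_{\omega+1}$.

By B(1), the hypothesis $\mu^+<\lambda$ cannot be weakened to $\mu<\lambda$, even for stable $T$ and uncountable strong limit $\mu$. By [Mu] and the recent preprint [Ch], NSOP$_1$ is equivalent to NSOP$_3$, so both theorems may be read with NSOP$_3$. Our proofs do not use this equivalence.

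Part A(1) is the argument of [KjSh 447], run with Kim's forking calculus. The new content of Theorem A is the non-simple case. Non-existence theorems were known for the strict order property [KjSh 409], for SOP$_4$ [Sh 500], for the oak property and its variants [DjSh 710], [Sh 820], and for the particular NSOP$_1$ theories $T_{\rm feq}$ and $T_{\rm ceq}$ [Sh 1164]. Lemma 3.4 finds a usable substitute for the oak property in *every* non-simple NSOP$_1$ theory. The counting that follows is modelled on [DjSh 710], and the revised GCH is used much as in [PoSh, §1].

Part B(2) is the expected half of Theorem B; compare the remark on Case 5 in [Sh 622]. The closest results to B(1) concern graphs. Small universal families at the successor of a singular were obtained in [DjSh 659], and at $\aleph_{\omega+1}$ in [CDM]. A single universal graph above a large singular was obtained in [PoSh]. Universal graphs can exist also in $\mu^{++}<\mu^{\aleph_0}$, where universal stable unsuperstable models cannot, so B(1) needs a different method. The forcing tools that we borrow are credited in §4.

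The reader is assumed to know forking in simple theories [Ki], the lifting of elementary embeddings [Cu], and Prikry forcing [Gi].

## §2. Preliminaries and Setup

Models are elementary submodels of a monster model. We write $a\in M$ also for finite tuples, and $A\downarrow_CB$ for non-forking independence. In forcing, $p\le q$ means that $p$ is stronger.

**2.1 Definition:** Let $\lambda$ be regular and uncountable.

1. A *representation* of a model $M$ of cardinality $\lambda$ is a continuous elementary chain $\bar M=\langle M_\alpha:\alpha<\lambda\rangle$ of models of cardinality $<\lambda$ with union $M$.
2. For an infinite cardinal $\mu<\lambda$, $\mathrm{CG}(\lambda,\mu)$ says that there is a family $\mathcal C$ of at most $\lambda$ subsets of $\lambda$, each of order type $\mu$, such that every club of $\lambda$ contains a member of $\mathcal C$. The $i$-th element of $c$ is denoted $c(i)$.
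3. For a regular uncountable $\theta<\lambda$, $\mathrm{Cov}(\lambda,\theta)$ says that there is $\mathcal P\subseteq[\lambda]^{\le\theta}$ of size at most $\lambda$ such that for every $H:\theta\to\lambda$, some $B\in\mathcal P$ has $|H^{-1}[B]|=\theta$.
4. A *universal family* on $\lambda$ is a set $U\subseteq[\lambda]^{\le\aleph_0}$ of size at most $\lambda$ with the following property. For every $X\subseteq[\lambda]^{\le\aleph_0}$ of size at most $\lambda$ there is an injection $h:\lambda\to\lambda$ with $h[x]\in U$ for all $x\in X$.

**2.2 Fact:** Let $\lambda$ be regular.

1. (Shelah; see the preliminaries of [KjSh 447].) If $\mu^+<\lambda$ then $\mathrm{CG}(\lambda,\mu)$ holds.
2. ([Sh 460].) Let $\nu<\lambda$ be a singular strong limit. For all large enough regular $\theta<\nu$ there is $\mathcal P\subseteq[\lambda]^{\le\theta}$ of size $\lambda$ such that each member of $[\lambda]^{\le\theta}$ is covered by fewer than $\theta$ members of $\mathcal P$. In particular $\mathrm{Cov}(\lambda,\theta)$ holds.

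A formula $\varphi(x,a)$ *Kim-divides* over a model $K$ if it is inconsistent along a Morley sequence over $K$ of some global $K$-invariant extension of $\mathrm{tp}(a/K)$. Write $b\downarrow^{\rm Kim}_Ka$ if no formula in $\mathrm{tp}(b/Ka)$ Kim-divides over $K$.

**2.3 Fact:** Let $T$ be NSOP$_1$ and let $K$ be a model.

1. ([KR1].) The relation $\downarrow^{\rm Kim}_K$ is symmetric. In the definition of Kim-dividing, "some" may be replaced by "every".
2. ([KR2].) If $\varphi(x,a_0)$ Kim-divides over $K$, and $\langle a_i:i<\omega\rangle$ is $K$-indiscernible with $a_i\downarrow^{\rm Kim}_Ka_{<i}$ for all $i$, then $\{\varphi(x,a_i):i<\omega\}$ is inconsistent.
3. (Shelah's dichotomy, [Sh-c, III, §7].) If $T$ is not simple, it has TP$_2$. That is, there is an array of instances of one formula in which every row is $2$-inconsistent and every choice of one instance from each row is consistent.

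**2.4 Fact:** If $T$ is countable and stable and $p\in S(A)$, then for some countable $B\subseteq A$, $p$ is the only non-forking extension of $p\restriction B$ to $A$. The same then holds for every larger $B\subseteq A$.

*Proof:* Take a countable $B_0\subseteq A$ over which $p$ does not fork. By the finite equivalence relation theorem, for each $\varphi$ the non-forking extensions of $p\restriction B_0$ to $A$ have only finitely many $\varphi$-parts. For each $\varphi$, add to $B_0$ finitely many parameters that distinguish the $\varphi$-part of $p$ from the others. Both assertions follow by transitivity. $\square_{2.4}$

Let $\mathcal U$ be a normal measure on $\kappa$. Finite subsets of $\kappa$ are identified with increasing sequences. A *finitary function* is a function on $[\kappa]^n$ for some $n\ge0$. When applied to a longer sequence, it reads the first $n$ entries. "Almost everywhere" (a.e.) means on $[A]^n$ for some $A\in\mathcal U$. For $s\in[\kappa]^{<\omega}$, $f^s$ is the finitary function $t\mapsto f(s{}^\frown t)$, with value $0$ when $t$ is not above $s$.

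**2.5 Fact:** (See [Gi].)

1. A finitary function with fewer than $\kappa$ values is a.e. constant, and so is one with $f(s)\in V_{\min s}$ a.e. A property of $s{}^\frown\rho$ holds a.e. iff for a.e. $s$ it holds for a.e. $\rho$.
2. In Prikry forcing for $\mathcal U$, conditions $(s,A)$ with the same stem $s$ are compatible. The forcing is $\kappa^+$-c.c. and adds no bounded subset of $\kappa$.
3. Let $\bar\rho=\langle\rho_n:n<\omega\rangle$ be the Prikry sequence. If $\langle A_s:s\in[\kappa]^{<\omega}\rangle$ is a ground model sequence of members of $\mathcal U$, then $\{\rho_i:i\ge n\}\subseteq A_{\bar\rho\restriction n}$ for all large $n$.
4. In the extension, every $\omega$-sequence of ground model elements is $\langle f_m(\bar\rho):m<\omega\rangle$ for a ground model sequence $\langle f_m:m<\omega\rangle$ of finitary functions.

Here (3) follows by diagonal intersection. For (4), apply the strong Prikry property to each entry and intersect the resulting sets of measure one.

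## §3. The Machinery: Invariants and Constructions

Throughout this section $T$ is countable, $\lambda$ is regular and uncountable, $\mu<\lambda$ is an infinite cardinal, and $c$ ranges over subsets of $\lambda$ of order type $\mu$. Items 3.1–3.3 follow [KjSh 447].

**3.1 Definition:** For simple $T$, a representation $\bar M$ and $b\in M$, let
$$\mathrm{Inv}_{\bar M}(b,c)=\{i<\mu:\mathrm{tp}(b/M_{c(i+1)})\text{ forks over }M_{c(i)}\}.$$

**3.2 Lemma:** Let $T$ be simple, let $\bar N,\bar M$ be representations, and let $h:N\to M$ be elementary. There is a club $E$ such that $\mathrm{Inv}_{\bar N}(b,c)=\mathrm{Inv}_{\bar M}(h(b),c)$ for all $b\in N$ and $c\subseteq E$.

*Proof:* We may assume $h$ is an inclusion. For $d\in M$ choose a countable $A_d\subseteq N$ with $d\downarrow_{A_d}N$. Let $E$ be a club of $\alpha$ such that $N_\alpha\subseteq M_\alpha$ and $A_d\subseteq N_\alpha$ for all $d\in M_\alpha$. For $\alpha\in E$ we have $M_\alpha\downarrow_{N_\alpha}N$, hence $b\downarrow_{N_\alpha}M_\alpha$. So for $\alpha<\beta$ in $E$, transitivity and monotonicity give
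$$b\downarrow_{N_\alpha}N_\beta\iff b\downarrow_{N_\alpha}M_\beta\iff b\downarrow_{M_\alpha}M_\beta.\qquad\square_{3.2}$$

**3.3 Lemma:** Let $T$ be simple and not supersimple. Let $\mathcal C$ be a family of at most $\lambda$ sets $c$, and let $Y\subseteq\mu$ have order type $\omega$. There are a model $N$ of cardinality $\lambda$, a representation $\bar N$, and $b_c\in N$ such that $\mathrm{Inv}_{\bar N}(b_c,c)=Y$ for all $c\in\mathcal C$.

*Proof:* Choose $b$ and finite tuples $a_n$, with $a_0$ empty and $a_n$ an initial segment of $a_{n+1}$, such that $\mathrm{tp}(b/a_{n+1})$ forks over $a_n$. Enumerate $Y$ increasingly as $\langle y_n:n<\omega\rangle$ and put $\eta_c(n)=c(y_n)$. Choose distinct $\gamma_c<\lambda$ with $\gamma_c\ge\sup c$.

We build $\bar N$ and tuples $a_\nu$ for finite increasing sequences $\nu$ from $\lambda$, starting with $a_{\langle\rangle}$ empty. Put into $N_{\alpha+1}$ a new element, together with the following.

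- For each increasing $\nu\in{}^n\alpha$, a tuple $a_{\nu^\frown\alpha}\equiv a_{n+1}$ which extends $a_\nu$ and satisfies $a_{\nu^\frown\alpha}\downarrow_{a_\nu}N_\alpha$.
- If $\alpha=\gamma_c$, a tuple $b_c$ such that $b_cA_c\equiv b\bigcup_na_n$ and $b_c\downarrow_{A_c}N_\alpha$, where $A_c=\bigcup_na_{\eta_c\restriction n}$.

Fix $c$ and write $\eta=\eta_c$. Induction on $n\ge k$ gives $a_{\eta\restriction n}\downarrow_{a_{\eta\restriction k}}N_{\eta(k)}$. Hence $A_c\downarrow_{a_{\eta\restriction k}}N_{\eta(k)}$, and by the choice of $b_c$,
$$b_c\downarrow_{a_{\eta\restriction k}}N_{\eta(k)}.\tag{$*$}$$

If $i=y_k$, then $\mathrm{tp}(b_c/N_{c(i+1)})$ forks over $a_{\eta\restriction k}$. By $(*)$ and transitivity it forks over $N_{c(i)}$.

If $i\notin Y$ and $k$ is least with $i<y_k$, then $a_{\eta\restriction k}\subseteq N_{c(i)}\subseteq N_{c(i+1)}\subseteq N_{\eta(k)}$. So $(*)$ gives $b_c\downarrow_{N_{c(i)}}N_{c(i+1)}$.

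If $i\ge\sup Y$, the same conclusion follows from $A_c\subseteq N_{c(i)}$. $\square_{3.3}$

In a non-simple theory forking lacks local character, and the proof of 3.2 breaks down. We replace the invariant by a family of finite sets, indexed by an extra parameter.

**3.4 Lemma:** Let $T$ be NSOP$_1$ and not simple, and let $\theta<\lambda$ be regular and uncountable. There are formulas $\varphi(x,y)$, $\chi(y,z)$, $\psi(w,y,z)$, numbers $k,\ell<\omega$, and tuples $m_r$, $a_{r,\beta}$ ($r<\theta$, $\beta<\lambda$) with the properties below. Call $a$ *$m$-free over $A$* if $\chi(a,m)$ holds and no tuple $d$ from $A$ satisfies $\psi(d,a,m)$.

(a) For every partial function $g$ from $\theta$ to $\lambda$, the set $\{\varphi(x,a_{r,g(r)}):r\in\mathrm{dom}\,g\}$ is consistent.

(b) For each $r$, $\chi(a_{r,\beta},m_r)$ holds for all $\beta$, and $\{\psi(w,a_{r,\beta},m_r):\beta<\lambda\}$ is $k$-inconsistent.

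(c) There are no $b,m,a_0,\dots,a_{\ell-1}$ such that for all $i<\ell$, $\varphi(b,a_i)$ holds and $a_i$ is $m$-free over $a_{<i}$.

*Proof:* Let $\varphi$ witness TP$_2$. By Ramsey's theorem and compactness, take a witnessing array with $\theta$ rows, each indexed by $\lambda+\omega^*$ and indiscernible in a Skolemization of $T$. This gives (a).

Fix a row $\langle a_t:t\in\lambda+\omega^*\rangle$, and let $K$ be the reduct of the Skolem hull of its $\omega^*$ part. The average of that part along a non-principal ultrafilter is a global type finitely satisfiable in $K$. By indiscernibility, $\langle a_\beta:\beta<\lambda\rangle$ is a Morley sequence of this type over $K$. Hence $\varphi(x,a_0)$ Kim-divides over $K$.

Let $p=\mathrm{tp}(a_0/K)$. Let $\Psi$ be the set of formulas $\psi'(w,y)$ over $K$, with $w$ any nonempty tuple, such that $\psi'(w,a_0)$ Kim-divides over $K$. Let $\Gamma(x,y_0,y_1,\dots)$ consist, for all $i<\omega$, of:

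- $\varphi(x,y_i)$ and $p(y_i)$;
- $\neg\psi'(d,y_i)$, for $\psi'\in\Psi$ and $d$ a tuple of variables taken from $y_0,\dots,y_{i-1}$.

If $\Gamma$ were consistent, Ramsey's theorem would give a realization in which $\langle y_i:i<\omega\rangle$ is $K$-indiscernible. There $y_{<i}\downarrow^{\rm Kim}_Ky_i$, contradicting symmetry and 2.3(2).

So a finite part of $\Gamma$ is inconsistent. It involves $y_0,\dots,y_{\ell-1}$, a nonempty tuple $m\in K$ of parameters, a formula $\chi_0(y,m)\in p$, and a finite nonempty subset of $\Psi$. Let $\psi(w,y,m)$ be the disjunction of that subset, written with disjoint tuples of variables. By 2.3(1) each disjunct is inconsistent along the row, so $\{\psi(w,a_\beta,m):\beta<\lambda\}$ is $k$-inconsistent for some $k$.

With $\chi_0$ in place of $\chi$, clause (c) holds for this particular $m$. That is a first order property $\chi_1(z)$ of $m$. Put $\chi=\chi_0\wedge\chi_1$. Now (c) holds for every $m$, and (b) holds for this row.

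Since $T$ is countable, $\theta$ many rows yield the same $\chi,\psi,k,\ell$. Keep only these. $\square_{3.4}$

**3.5 Lemma:** In the situation of 3.4, for a representation $\bar M$ and $b,m\in M$, let
$$\mathrm{Inv}_{\bar M}(b,m,c)=\{i<\mu:\text{some }a\in M_{c(i+1)}\text{ with }\varphi(b,a)\text{ is }m\text{-free over }M_{c(i)}\}.$$

1. This set has fewer than $\ell$ elements.
2. Suppose $N$ contains all $m_r$ and $a_{r,\beta}$, and $h:N\to M$ is elementary. There is a club $E$ such that whenever $c\subseteq E$, $b\in N$ and $\varphi(b,a_{r,c(i)})$ holds, we have $i\in\mathrm{Inv}_{\bar M}(h(b),h(m_r),c)$.

*Proof:* Part (1) follows from 3.4(c).

For (2), note that by 3.4(b), for each $d\in M$ and $r<\theta$ only finitely many $\beta$ satisfy $\psi(d,h(a_{r,\beta}),h(m_r))$. Since $\theta<\lambda$, there is a club $E$ of $\alpha$ such that, for all $r$:

- if $d\in M_\alpha$, then all these $\beta$ are below $\alpha$;
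- $h(a_{r,\beta})\in M_\alpha$ for every $\beta<\alpha$.

If $c\subseteq E$, then $h(a_{r,c(i)})$ lies in $M_{c(i+1)}$ and is $h(m_r)$-free over $M_{c(i)}$. $\square_{3.5}$

The next lemma reduces Theorem B(1) to combinatorics.

**3.6 Lemma:** If $2^{\aleph_0}\le\lambda$ and there is a universal family on $\lambda$, then every countable stable $T$ has a universal model in $\lambda$.

*Proof:* Let $U$ be a universal family; we may close it under subsets. A *diagram* is a triple $t=(u,\lhd,p)$, where $u\in U$, $\lhd$ is a well-founded strict partial order on $u$ with a greatest element, and $p$ is a complete type over $\emptyset$ in the variables $v_\xi$ ($\xi\in u$). For $\xi\in u$, let $t|\xi$ be the restriction of $t$ to $\{\zeta:\zeta\unlhd\xi\}$.

There are at most $\lambda$ diagrams. Well-order them by $<$ so that the $\lhd$-rank of the greatest element never decreases. We choose elements $b_t$ by recursion. Substitute $b_{t|\xi}$ for $v_\xi$ in $p$, for each $\xi$ other than the greatest. If the result is consistent, it is a complete type over these parameters, and $b_t$ realizes a non-forking extension of it to $\{b_s:s<t\}$. Otherwise $b_t$ is arbitrary. Let $M$ be a model of cardinality $\lambda$ containing every $b_t$.

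Let $N=\{a_\alpha:\alpha<\lambda\}$ be a model of $T$. By 2.4, choose countable sets $x_\alpha\subseteq\alpha$ such that:

- $\mathrm{tp}(a_\alpha/a_{<\alpha})$ is the only non-forking extension to $a_{<\alpha}$ of its restriction to $\{a_\beta:\beta\in x_\alpha\}$;
- $\beta\in x_\alpha$ implies $x_\beta\subseteq x_\alpha$.

Let $h$ be an injection with $h[x_\alpha\cup\{\alpha\}]\in U$ for all $\alpha$. Let $t_\alpha$ be the diagram on this set in which $h(\beta)\lhd h(\gamma)$ iff $\beta\in x_\gamma$, and whose type is realized by $v_{h(\beta)}\mapsto a_\beta$. The $t_\alpha$ are distinct, and $t_\alpha|h(\beta)=t_\beta$ for $\beta\in x_\alpha$. Write $b_\alpha=b_{t_\alpha}$ and $B_\alpha=\{b_\beta:\beta\in x_\alpha\}$.

We show by induction that $a_\alpha\mapsto b_\alpha$ is elementary. Assume this below $\alpha$. Then for every $\beta\le\alpha$ the consistent case occurred in the choice of $b_\beta$. By the choice of $x_\alpha$, it suffices to show $b_\alpha\downarrow_{B_\alpha}b_{<\alpha}$.

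By construction, $b_\alpha$ is independent over $B_\alpha$ from the $b_\beta$ with $\beta<\alpha$ and $t_\beta<t_\alpha$. Add the remaining $b_\beta$ ($\beta<\alpha$) one at a time, in the order of their diagrams. When $b_\beta$ is added to the set $D$ obtained so far, we have $B_\beta\subseteq D$ and $b_\beta\downarrow_{B_\beta}Db_\alpha$. Thus $b_\alpha\downarrow_Db_\beta$, and transitivity gives $b_\alpha\downarrow_{B_\alpha}Db_\beta$. Limit steps follow from finite character. $\square_{3.6}$

## §4. The Machinery: Forcing

Assume that $V$ satisfies GCH and that $\kappa$ is $\kappa^+$-supercompact. This is consistent relative to a supercompact cardinal. Put $\lambda=\kappa^+$ and $S=\{\delta<\lambda:\mathrm{cf}\,\delta=\kappa\}$. For $\delta\in S$ fix an increasing continuous cofinal map $e_\delta:\kappa\to\delta$.

We first add $\kappa^{++}$ clubs to $\lambda$ and choose a measure modulo which they have arbitrarily long gaps. We then show that Prikry forcing with this measure produces a universal family. Finally we collapse $\kappa$ to $\aleph_\omega$.

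Several tools are borrowed. Each club is added by a version of Baumgartner's forcing with small conditions. Many clubs are added in [AbSh] and [As], and [BGP] combines the forcing of [AbSh] with Prikry forcing. Fusion along a diamond sequence goes back to [Ka]. Partial master conditions are due to Magidor (see [Cu]), and prescribing $j(f)(\kappa)$ for generic functions $f$ is as in [GiSh]. Collapsing between Prikry points originates in [Ma].

**4.1 Definition:** $\mathbb B_1$ consists of the triples $(I,P,f)$ of sets of size $<\kappa$ such that:

- $I$ is a set of intervals $(\alpha,\beta]$ with $\alpha<\beta<\lambda$, each given by its endpoints;
- $P\subseteq S$, and no member of $P$ lies in a member of $I$;
- $f$ is a partial function from $\kappa$ to $\kappa$.

It is ordered by reverse inclusion in each component. $\mathbb B=\mathbb B(\kappa)$ is the product of $\kappa^{++}$ copies of $\mathbb B_1$ with supports of size $\le\kappa$.

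Coordinate $\xi$ adds a function $f_\xi:\kappa\to\kappa$, and the set $E_\xi$ of ordinals below $\lambda$ that lie in none of its intervals. This set is closed because the intervals are open. It is unbounded because arbitrarily large points can be added to $P$.

**4.2 Lemma:** Suppose $\kappa$ is inaccessible, $2^\kappa=\kappa^+$, and $\diamondsuit_\kappa$ holds. Then $\mathbb B$ is $\kappa$-directed closed, is $\kappa^{++}$-c.c., and preserves $\lambda$.

*Proof:* Directed sets of size $<\kappa$ have their coordinatewise unions as lower bounds. The chain condition follows from the $\Delta$-system lemma and $\lambda^\kappa=\lambda$.

Let $p$ force $\dot g:\kappa\to\lambda$. Take an elementary submodel $N$ of a large $H(\chi)$ containing $p,\dot g,\mathbb B$, with $|N|=\kappa$, $\kappa\subseteq N$ and ${}^{<\kappa}N\subseteq N$. Then $\delta=N\cap\lambda\in S$. Enumerate $N\cap\kappa^{++}$ as $\{\xi_i:i<\kappa\}$ without repetition, and put $F_i=\{\xi_k:k<i\}$. By $\diamondsuit_\kappa$ there are $s_i:F_i\to\mathbb B_1\cap N$ such that every $s:N\cap\kappa^{++}\to\mathbb B_1\cap N$ extends $s_i$ for unboundedly many $i$.

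Define a decreasing sequence of conditions $p_i\in N$ ($i<\kappa$), with $p_0=p$ and unions at limits. Given $p_i$, replace its part on $F_i$ by $s_i$, and extend the result to a condition $r_i\in N$ deciding $\dot g\restriction i$. Let $p_{i+1}$ agree with $p_i$ on $F_i$ and with $r_i$ elsewhere.

Each coordinate is eventually constant, with value in $N$. So the union of the $p_i$ is a condition. Add $\delta$ to its $P$-component at every coordinate in $N$, and call the result $q$.

Let $r\le q$ and $k<\kappa$. For $\xi\in N\cap\kappa^{++}$, every interval of $r(\xi)$ omits $\delta$, so lies entirely below or entirely above $\delta$. Obtain $s(\xi)\in N$ from $r(\xi)$ by deleting the intervals above $\delta$ and the points of $P$ that are $\ge\delta$. Every extension of $s(\xi)$ in $N$ is compatible with $r(\xi)$.

Choose $i>k$ with $s_i\subseteq s$. Then $r_i$ is compatible with $r$ on $F_i$, and off $F_i$ it agrees with $p_{i+1}\ge r$. So $r_i$ is compatible with $r$, and it forces $\dot g(k)<\delta$. Hence $q$ forces that $\dot g$ is bounded by $\delta$. $\square_{4.2}$

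**4.3 Lemma:** There is a generic extension $W$ of $V$ in which $\lambda=\kappa^+$, $2^\kappa=\kappa^{++}$, and there is an elementary $j:W\to M^*$ with critical point $\kappa$, $j(\kappa)>\lambda$ and ${}^\lambda M^*\subseteq M^*$, such that:

(A) every element of $j(V_\kappa)$ is $j(F)(\kappa)$ for some $F:\kappa\to V_\kappa$;

(B) for every $x<j(\kappa)$ there is a club $E\subseteq\lambda$ such that $j(E)\cap(\sup j[\delta],\,j(e_\delta)(x)]=\emptyset$ for all $\delta\in S$.

There is also a $\lambda$-c.c. extension $W'$ of $V$ with all these properties except (B).

*Proof:* Let $j:V\to M$ be the ultrapower by a normal fine measure on $P_\kappa(\lambda)$. By GCH, $|j(\kappa)|=|j(\kappa^{++})|=\kappa^{++}$ and $j(\kappa^{++})=\sup j[\kappa^{++}]$. Enumerate $j(\kappa)$ as $\langle x_\xi:\xi<\kappa^{++}\rangle$.

Let $\mathbb P$ be the Easton support iteration of $\mathbb B(\rho)$ over Mahlo $\rho<\kappa$, and let $G$ be generic for it. Since $\mathbb P$ is $\kappa$-c.c. of size $\kappa$, it preserves $\diamondsuit_\kappa$ and GCH from $\kappa$ on, and $\kappa$ stays inaccessible. So 4.2 applies in $V[G]$. Let $H$ be $\mathbb B$-generic over $V[G]$ and put $W=V[G][H]$. Counting names gives $2^\kappa=\kappa^{++}$ in $W$.

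By the chain condition, $M[G][H]$ is closed under $\lambda$-sequences in $W$. The part of $j(\mathbb P)$ after $\mathbb P*\mathbb B$ is therefore $\kappa^{++}$-closed in $W$, and only $\kappa^{++}$ of its dense sets lie in $M[G][H]$. Build a generic for it in $W$, and lift to $j:V[G]\to M_1=M[j(G)]$. The model $M_1$ is also closed under $\lambda$-sequences in $W$.

For $\eta<\kappa^{++}$, the set $j[H\restriction\eta]$ is directed and has size at most $\lambda<j(\kappa)$. Its union is thus a condition in $j(\mathbb B)\restriction j(\eta)$. At coordinate $j(\xi)$, for $\xi<\eta$, its function component is $f_\xi$ and its $P$-component is contained in $j[\lambda]$. At each such coordinate make two additions:

- add $(\kappa,x_\xi)$ to the function;
- if $x_\xi>\kappa$, add the intervals $(\sup j[\delta],\,j(e_\delta)(x_\xi)]$ for all $\delta\in S$.

The new interval for $\delta$ lies strictly between $\sup j[\delta]$ and $j(\delta)$, so it misses $j[\lambda]$. Only $\lambda$ objects were added, so the result $m_\eta$ belongs to $M_1$ and is a condition. For $\eta<\eta'$ we have $m_{\eta'}\restriction j(\eta)=m_\eta$.

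List in $W$ the maximal antichains of $j(\mathbb B)$ that lie in $M_1$ as $\langle D_\epsilon:\epsilon<\kappa^{++}\rangle$. By the chain condition, each is contained in some $j(\mathbb B)\restriction j(\eta)$. We build increasing ordinals $\eta_\epsilon$ and decreasing conditions $q_\epsilon\in j(\mathbb B)\restriction j(\eta_\epsilon)$ with $q_\epsilon\le m_{\eta_\epsilon}$.

At stage $\epsilon$, choose $\eta_\epsilon$ above the earlier ones with $D_\epsilon\subseteq j(\mathbb B)\restriction j(\eta_\epsilon)$. The union of the earlier conditions belongs to $M_1$. It is compatible with $m_{\eta_\epsilon}$, since the $m_\eta$ cohere. Let $q_\epsilon\in j(\mathbb B)\restriction j(\eta_\epsilon)$ extend both, and also a member of $D_\epsilon$.

The $q_\epsilon$ generate an $M_1$-generic filter containing $j[H]$. So $j$ lifts, inside $W$, to $j:W\to M^*$, and $M^*$ is closed under $\lambda$-sequences. We have $j(f_\xi)(\kappa)=x_\xi$; composing with a bijection from $\kappa$ onto $V_\kappa$ gives (A). Since $j(e_\delta)(\kappa)=\sup j[\delta]$, clause (B) is trivial for $x\le\kappa$. For $x=x_\xi>\kappa$ it is witnessed by $E_\xi$.

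For $W'$, use $\mathrm{Add}(\rho,\rho^{++})$ in place of $\mathbb B(\rho)$ for $\rho\le\kappa$, and omit the intervals from the argument. $\square_{4.3}$

Work in $W$. Let $\mathcal U=\{A\subseteq\kappa:\kappa\in j(A)\}$ and write $[F]=j(F)(\kappa)$. By closure and the regularity of $j(\kappa)$ in $M^*$, every subset of $j(V_\kappa)$ of size at most $\lambda$ is an element of $j(V_\kappa)$.

All clubs of $\lambda$ below are taken to contain $0$. For a club $E$ put $d_E(\alpha)=\max(E\cap(\alpha+1))$. Call a finitary function *basic* if it is a.e. constant, or a.e. equal to $s\mapsto e_\delta(s_i)$ for fixed $\delta\in S$ and $i$.

**4.4 Lemma:** For every family $\mathcal F$ of at most $\lambda$ finitary functions into $\lambda$, there is a club $E$ such that $d_E\circ f$ is basic for all $f\in\mathcal F$.

*Proof:* If $g$ is basic, so is $d_E\circ g$. Indeed, $d_E\circ e_\delta$ equals $e_\delta$ on a club when $E\cap\delta$ is unbounded in $\delta$, and is eventually constant otherwise. Also $d_{E'}=d_{E'}\circ d_E$ for $E'\subseteq E$. So the conclusion persists when $E$ shrinks, and we may assume that all members of $\mathcal F$ have the same arity $n$. The case $n=0$ is trivial.

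Let $n=1$. For $f\in\mathcal F$, let $\delta<\lambda$ be least with $[f]\le j(\delta)$. If equality holds, $f$ is a.e. constant. Otherwise $\delta$ is a limit ordinal at which $j$ is discontinuous. So $\delta\in S$, and for some $x_f<j(\kappa)$,
$$[e_\delta]=\sup j[\delta]\le[f]\le j(e_\delta)(x_f).$$
Take $x<j(\kappa)$ above every $x_f$, and take $E$ from (B). Then $d_E\circ f=d_E\circ e_\delta$ a.e., and this is basic.

For arity $n+1$, apply the unary case to all $f^s$ with $s\in[\kappa]^n$, obtaining $E_0$. For each $f$, one of the following holds:

(i) $d_{E_0}(f(s{}^\frown\rho))=g(s)$ a.e., for some $g:[\kappa]^n\to\lambda$;

(ii) $d_{E_0}(f(s{}^\frown\rho))=e_{g(s)}(\rho)$ a.e., for some $g:[\kappa]^n\to S$.

By induction choose $E\subseteq E_0$ making every $d_E\circ g$ basic. This disposes of (i).

In (ii), suppose first that $g(s)\notin E$ a.e. For such $s$ and large $\rho$ we have $d_E(e_{g(s)}(\rho))=d_E(g(s))$, so $d_E\circ f$ is basic.

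Otherwise $g=d_E\circ g$ a.e., so $g$ is basic. Its values have cofinality $\kappa$, whereas $e_\delta(s_i)$ has cofinality $<\kappa$ for limit $s_i$. So $g$ is a.e. constant, and again $d_E\circ f$ is basic. $\square_{4.4}$

Let $\bar\rho$ be a Prikry sequence for $\mathcal U$ over $W$, consisting of inaccessible cardinals.

**4.5 Lemma** (the coding lemma)**:** In $W[\bar\rho]$ there is a family $U$ of at most $\lambda$ countable subsets of ${}^{<\omega}\lambda$ with the following property. For every family $\mathcal F\in W$ of at most $\lambda$ finitary functions into $\lambda$, there is an injection $h:\lambda\to{}^{<\omega}\lambda$ such that
$$\{h(f(\bar\rho)):f\in\mathcal A\}\in U$$
for every countable $\mathcal A\subseteq\mathcal F$ that belongs to $W$.

*Proof:* By (A), fix in $W$ functions $k_\gamma:\kappa\to\kappa$ with $[k_\gamma]=\gamma$, for $\gamma<\lambda$. For countable $a\subseteq\lambda$, let $\mathrm{cl}(a)$ be the closure of $a\cup\{\rho_n:n<\omega\}$ under the partial operations $(\delta,\rho)\mapsto e_\delta(\rho)$ and $(\gamma,\rho)\mapsto k_\gamma(\rho)$. Let $U$ consist of all subsets of the sets ${}^{<\omega}\mathrm{cl}(a)$, for countable $a\subseteq\lambda$ in $W$. Since $\lambda^{\aleph_0}=\lambda$ in $W$ and $2^{\aleph_0}<\kappa$, we have $|U|\le\lambda$.

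*Step 1: reducing arities in $W$.* Given $\mathcal F$, let $\mathcal F_0=\{f^s:f\in\mathcal F,\ s\in[\kappa]^{<\omega}\}$. We define families $\mathcal F_r$ ($r<\omega$), each consisting of at most $\lambda$ finitary functions into $\lambda$.

Given $\mathcal F_r$, take a club $E$ for it from 4.4 and write $d_r=d_E$. The fibres of $d_r$ have size at most $\kappa$. So there is $o_r:\lambda\to\kappa$ such that $\alpha\mapsto(d_r(\alpha),o_r(\alpha))$ is injective.

Suppose $f\in\mathcal F_r$ and $o_r\circ f$ is not a.e. constant. Choose $i$ least such that for some $g:[\kappa]^{i+1}\to\kappa$ we have $o_r(f(s))=g(s\restriction(i+1))$ a.e. If this value were below $s_i$ a.e., normality would remove its dependence on $s_i$. Hence
$$o_r(f(s))=g(s\restriction(i+1))\ge s_i\quad\text{a.e.}\tag{1}$$

Let $Z_r\subseteq j(\kappa)$ be the set of all $[g^t]$, for these $f$ and $t\in[\kappa]^i$. Fix an injection $z_r:Z_r\to\lambda$. Define $f'(t)=z_r([g^t])$ for $t\in[\kappa]^i$, and let $\mathcal F_{r+1}$ be the set of these $f'$. Note that $f'$ has smaller arity than $f$.

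The map $y\mapsto(d_{r+1}(z_r(y)),\,o_{r+1}(z_r(y)))$ is an injection from $Z_r$ into $\kappa^+\times\kappa$. It belongs to $j(V_\kappa)$, so by (A) it is $[F]$ for some $F$. We may assume that for every infinite $\rho<\kappa$, $F(\rho)$ is a partial injection from $\kappa$ into $\rho^+\times\rho$. Extend it to an injection $\pi_{r,\rho}:\kappa\to\kappa\times\rho$ by sending each remaining $\beta$ to $(\rho^++\beta,0)$. By elementarity, for every $t\in[\kappa]^i$ and a.e. $\rho$,
$$\pi_{r,\rho}(g(t{}^\frown\rho))=\big(k_{d_{r+1}(f'(t))}(\rho),\ o_{r+1}(f'(t))\big).\tag{2}$$

*Step 2: the injection.* In $W[\bar\rho]$ define $h_r(\beta)\in{}^{<\omega}\kappa$ by recursion on $\beta<\kappa$, for all $r$ simultaneously. If $\beta<\rho_0$, let $h_r(\beta)=\langle\beta\rangle$. Otherwise let $\rho$ be the largest Prikry point $\le\beta$, write $\pi_{r,\rho}(\beta)=(\gamma,\beta')$, and put
$$h_r(\beta)=\langle\rho,\gamma\rangle{}^\frown h_{r+1}(\beta').$$
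This is well defined because $\beta'<\rho\le\beta$. Induction on the length of the value shows that each $h_r$ is injective. Therefore so is
$$h(\alpha)=\langle d_0(\alpha)\rangle{}^\frown h_0(o_0(\alpha)).$$

*Step 3: one function.* We claim that to each $r$ and $f\in\mathcal F_r$ one can assign, in $W$, a set $A_f\in\mathcal U$, a finite $a_f\subseteq\lambda$, an ordinal $\beta_f<\kappa$ and a number $r_f<\omega$, as follows. (The dependence on $r$ is suppressed.) Whenever a final segment $\bar\tau$ of $\bar\rho$ is contained in $A_f$,
$$d_r(f(\bar\tau))\in\mathrm{cl}(a_f),\qquad h_r(o_r(f(\bar\tau)))=v{}^\frown h_{r_f}(\beta_f)\ \text{ for some }v\in{}^{<\omega}\mathrm{cl}(a_f).$$

The first requirement can be met because $d_r\circ f$ is basic. For the second we use induction on the arity. If $o_r\circ f$ is a.e. constant, let $\beta_f$ be its value and let $r_f=r$.

Otherwise take $a_f\supseteq a_{f'}$, $\beta_f=\beta_{f'}$ and $r_f=r_{f'}$. Choose $A_f\subseteq A_{f'}$ so that (1) and (2) hold on $A_f$ and every ordinal in $A_f$ is closed under $g$. Then $\tau_i\le o_r(f(\bar\tau))<\tau_{i+1}$, so the Prikry point used in Step 2 is $\tau_i$. By (2),
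$$h_r(o_r(f(\bar\tau)))=\big\langle\tau_i,\ k_{d_{r+1}(f'(\bar\tau))}(\tau_i)\big\rangle{}^\frown h_{r+1}(o_{r+1}(f'(\bar\tau))).$$
The induction hypothesis for $f'$ now gives the claim.

*Step 4: countably many functions.* Let $\mathcal A\subseteq\mathcal F$ be countable and in $W$. Apply 2.5(3) to the sets $\bigcap_{f\in\mathcal A}A_{f^s}$. We get a single splitting $\bar\rho=s{}^\frown\bar\tau$ with $\bar\tau\subseteq A_{f^s}$ for all $f\in\mathcal A$. Note that $f(\bar\rho)=f^s(\bar\tau)$.

The set $\{\beta_{f^s}:f\in\mathcal A\}$ belongs to $W$, so it is contained in some $\beta^*<\kappa$. The definition of $\langle h_r\restriction\beta^*:r<\omega\rangle$ uses only finitely many Prikry points, so this sequence belongs to $W$. Hence
$$a=\bigcup_{f\in\mathcal A}\big(a_{f^s}\cup\mathrm{ran}\,h_{r_{f^s}}(\beta_{f^s})\big)$$
is a countable set in $W$. By Step 3, $h(f(\bar\rho))\in{}^{<\omega}\mathrm{cl}(a)$ for every $f\in\mathcal A$. $\square_{4.5}$

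In $W[\bar\rho]$ let $\mathbb C=\prod_n\mathbb C_n$ with full support, where $\mathbb C_0=\mathrm{Col}(\omega_1,{<}\rho_0)$ and $\mathbb C_{n+1}=\mathrm{Col}(\rho_n^{++},{<}\rho_{n+1})$. Let $W^*$ be a generic extension of $W[\bar\rho]$ by $\mathbb C$.

**4.6 Lemma:**

1. $\mathbb C$ adds no $\omega$-sequence of ordinals.
2. For every $F:\lambda\to W$ in $W^*$ there is a function $B\in W$ with $F(\alpha)\in B(\alpha)$ and $|B(\alpha)|^W\le\kappa$ for all $\alpha<\lambda$.
3. In $W^*$ we have $\kappa=\aleph_\omega=\beth_\omega$, $\lambda=\aleph_{\omega+1}$ and $2^\kappa=\aleph_{\omega+2}$.

The same holds if we start from $W'$ instead of $W$.

*Proof:* Clause (B) will not be used. Part (1) holds because $\mathbb C$ is countably closed.

For (2) we may assume that $F$ is ordinal valued. For $q,q'\in\mathbb C$, write $q\le^*q'$ if $q(n)\le q'(n)$ for all large $n$, and define $=^*$ similarly. Say that $q$ *captures* a name $\dot\gamma$ for an ordinal if conditions $\le^*q$ force at most $\kappa$ different values for $\dot\gamma$. This property passes to $\le^*$-extensions.

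*Capturing conditions are dense.* Given $q^0$, define $q^{n+1}\le q^n$, changing only coordinates $\ge n$, so that the following holds for each $r\in\prod_{k<n}\mathbb C_k$. If $r{}^\frown q'$ decides $\dot\gamma$ for some $q'\le q^{n+1}\restriction[n,\omega)$, then $r{}^\frown q^{n+1}\restriction[n,\omega)$ decides it. This is possible because for $n>0$ there are only $\rho_{n-1}$ such $r$, and $\prod_{k\ge n}\mathbb C_k$ is $\rho_{n-1}^{++}$-closed. Let $q$ be the union of the $q^n$. Any value forced by a condition $\le^*q$ is forced by one of the $\kappa$ conditions $r{}^\frown q^{n+1}\restriction[n,\omega)$. So $q$ captures $\dot\gamma$.

*Conditions from $W$.* Let $\mathbb T\in W$ be the set of functions $Q$ on nonempty stems with $Q(s)\in\mathrm{Col}((\max s)^{++},{<}\kappa)$. Write $Q'\le^*Q$ if for every $s$ we have $Q'(s{}^\frown\rho)\le Q(s{}^\frown\rho)$ for a.e. $\rho$. Let $Q[\bar\rho]\in\mathbb C$ have $n$-th entry $Q(\bar\rho\restriction n)$ when this is in $\mathbb C_n$, and $\emptyset$ otherwise. By 2.5(3) the first case holds for all large $n$. We need three observations.

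(i) $Q'\le^*Q$ implies $Q'[\bar\rho]\le^*Q[\bar\rho]$. This follows from 2.5(3).

(ii) Every $\le^*$-decreasing sequence in $\mathbb T$ of length $\le\lambda$ has a lower bound. Indeed, for each $s$ the classes $[\rho\mapsto Q(s{}^\frown\rho)]$ form a decreasing sequence in $\mathrm{Col}(\kappa^{++},{<}j(\kappa))^{M^*}$. Its union is a condition there, and by (A) it is represented by a function.

(iii) Every $q\in\mathbb C$ satisfies $q=^*Q'[\bar\rho]$ for some $Q'\in\mathbb T$. If $q\le^*Q[\bar\rho]$, we can take $Q'\le^*Q$.

To see (iii), write $q(n)=f_n(\bar\rho)$ by 2.5(4). For $s$ of length $n$, use 2.5(1) to choose $A_s\in\mathcal U$ on which either $f_n^s$ is constant or always $f_n^s(t)\notin V_{\min t}$. Let $Q'(s)$ be the constant value if it exists and is a legal value, and $\emptyset$ otherwise. Since $q(n)\in V_{\rho_n}$, 2.5(3) gives $q=^*Q'[\bar\rho]$. For the last assertion, replace $Q'(s)$ by $Q(s)$ wherever $Q'(s)\not\le Q(s)$.

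*Capturing from $W$.* Let $\dot\gamma\in W$ be a Prikry name for a $\mathbb C$-name for an ordinal, and let $Q\in\mathbb T$. We find $Q^*\le^*Q$ such that every Prikry condition forces that $Q^*[\bar\rho]$ captures $\dot\gamma$.

Go through the $\kappa$ stems $s$, building a decreasing sequence below $Q$ by (ii). At $s$, pass if possible to an extension $Q'$ such that some $(s,A)$ forces that $Q'[\bar\rho]$ captures $\dot\gamma$. Let $Q^*$ be a lower bound of the sequence.

Suppose $p$ forces that $Q^*[\bar\rho]$ does not capture $\dot\gamma$. By density and (iii), there are $(s,A)\le p$ and $Q'\le^*Q^*$ such that $(s,A)$ forces that $Q'[\bar\rho]$ captures $\dot\gamma$. So the step for $s$ succeeded, and some condition with stem $s$ forces that $Q^*[\bar\rho]$ captures $\dot\gamma$. That condition is compatible with $p$, a contradiction.

Now let $q_0\in\mathbb C$, and represent it by (iii). In $W$, apply the above successively to names for the $F(\alpha)$, $\alpha<\lambda$, and take a lower bound $Q^*$ by (ii). A finite modification of $Q^*[\bar\rho]$ lies below $q_0$ and captures all these names. By density, a function $B$ as in (2) exists in $W[\bar\rho]$. By the $\lambda$-c.c. of Prikry forcing, one exists in $W$.

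For (3), $\mathbb C$ is the product of a forcing of size $\rho_n$ and a $\rho_n^{++}$-closed forcing. So $\rho_n^+$ is preserved and $2^{\rho_n}$ stays below $\kappa$. Only finitely many infinite cardinals survive below each $\rho_n$. Thus $\kappa=\aleph_\omega=\beth_\omega$. By (2), $\lambda$ and $(\kappa^{++})^W$ are preserved. In both $W[\bar\rho]$ and $W^*$ we have $2^\kappa=\kappa^{\aleph_0}$. In the first model this is $\kappa^{++}$, and by (1) it remains so in the second. $\square_{4.6}$

## §5. The Main Results

**5.1 Theorem:** Let $T$ be countable, simple and not supersimple. If $\mathrm{CG}(\lambda,\mu)$ holds and $\lambda<\mu^{\aleph_0}$, then $\mathrm{univ}(\lambda,T)\ge\mu^{\aleph_0}$.

*Proof:* Let $\mathcal C$ witness CG. Let $M^\xi$ ($\xi\in I$) be models of cardinality $\lambda$, with representations, where $|I|<\mu^{\aleph_0}$. There are $\mu^{\aleph_0}$ subsets of $\mu$ of order type $\omega$. Choose one, $Y$, different from every $\mathrm{Inv}_{\bar M^\xi}(b,c)$ with $\xi\in I$, $b\in M^\xi$ and $c\in\mathcal C$.

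Take $N$ from 3.3. If $h:N\to M^\xi$ were elementary, some $c\in\mathcal C$ would lie in the club of 3.2. Then $\mathrm{Inv}_{\bar M^\xi}(h(b_c),c)=Y$, a contradiction. $\square_{5.1}$

**5.2 Theorem:** Let $T$ be countable, NSOP$_1$ and not simple. Suppose $\mathrm{CG}(\lambda,\mu)$ and $\mathrm{Cov}(\lambda,\theta)$ hold, $\aleph_0\le\sigma<\theta$, and $\theta^\sigma\le\lambda<\mu^\sigma$. Then $\mathrm{univ}(\lambda,T)\ge\mu^\sigma$.

*Proof:* Fix the data of 3.4 and a witness $\mathcal C$ for CG. Let $M^\xi$ ($\xi\in I$) be models of cardinality $\lambda$, with representations, where $|I|<\mu^\sigma$. Let $\mathcal P^\xi$ be a witness for Cov, transferred to the set of $z$-tuples of $M^\xi$. For $b\in M^\xi$, $B\in\mathcal P^\xi$ and $c\in\mathcal C$ put
$$Z(\xi,b,B,c)=\bigcup_{m\in B}\mathrm{Inv}_{\bar M^\xi}(b,m,c).$$
By 3.5(1) this set has size at most $\theta$, so it has at most $\lambda$ subsets of size $\sigma$. There are fewer than $\mu^\sigma$ such sets $Z$. Hence some $Y\in[\mu]^\sigma$ is contained in none of them.

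For each $R\in[\theta]^\sigma$ fix a bijection $g_R:R\to Y$. For $c\in\mathcal C$, use 3.4(a) to choose $b_{c,R}$ satisfying $\varphi(x,a_{r,c(g_R(r))})$ for all $r\in R$. Let $N$ be a model of cardinality $\lambda$ containing all $m_r$, $a_{r,\beta}$ and $b_{c,R}$.

Suppose $h:N\to M^\xi$ is elementary. Choose $c\in\mathcal C$ inside the club of 3.5(2). By Cov, choose $B\in\mathcal P^\xi$ and $R\in[\theta]^\sigma$ with $h(m_r)\in B$ for all $r\in R$. Then 3.5(2) gives $Y\subseteq Z(\xi,h(b_{c,R}),B,c)$, a contradiction. $\square_{5.2}$

**5.3 Proof of Theorem A:** Choose a countable reduct $T_0$ of $T$ that is not supersimple. It is simple, or NSOP$_1$, if $T$ is. Every model of $T_0$ of cardinality $\lambda$ embeds elementarily into the reduct of a model of $T$ of cardinality $\lambda$. So $\mathrm{univ}(\lambda,T_0)\le\mathrm{univ}(\lambda,T)$.

By 2.2(1), $\mathrm{CG}(\lambda,\mu)$ holds. If $T_0$ is simple, apply 5.1. Otherwise we are in case (2), and 2.2(2) gives a regular uncountable $\theta<\beth_\omega$ with $\mathrm{Cov}(\lambda,\theta)$. Apply 5.2 with $\sigma=\aleph_0$. $\square_{5.3}$

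**5.4 Proof of Theorem B:** In both parts, the cardinal arithmetic is given by 4.6(3).

(1) We show that the family $U$ of 4.5 is a universal family in $W^*$, after identifying ${}^{<\omega}\lambda$ with $\lambda$. Let $\{x_\alpha:\alpha<\lambda\}\in W^*$ consist of countable subsets of $\lambda$. By 4.6(1) and 2.5(4), each $x_\alpha$ is $\{f(\bar\rho):f\in\mathcal A_\alpha\}$ for a countable set $\mathcal A_\alpha\in W$ of finitary functions into $\lambda$.

Apply 4.6(2) to $\alpha\mapsto\mathcal A_\alpha$. This gives a family $\mathcal F\in W$ of at most $\lambda$ such functions which includes every $\mathcal A_\alpha$. The injection $h$ from 4.5 then satisfies $h[x_\alpha]\in U$ for all $\alpha$. Now 3.6 applies.

(2) Carry out the Prikry forcing and the collapse over $W'$. Let $E\subseteq\lambda$ be a club in the final model. By 4.6(2) and the $\lambda$-c.c. of $W'$ over $V$, the function $\alpha\mapsto\min(E\setminus\alpha)$ is dominated by a function from $\lambda$ to $\lambda$ in $V$. So $E$ contains a club from $V$.

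By GCH, $V$ has only $\lambda$ subsets of $\lambda$ of order type $\kappa$. These therefore witness $\mathrm{CG}(\aleph_{\omega+1},\aleph_\omega)$ in the final model. Since $\beth_\omega<\aleph_{\omega+1}<\aleph_\omega^{\aleph_0}$ there, 5.1 and 5.2 apply as in 5.3. $\square_{5.4}$

## §6. Generalizations

For non-simple theories the exponent in Theorem A need not be countable.

**6.1 Theorem:** Let $T$ be NSOP$_1$ and not simple, with $|T|\le\lambda$. If $\sigma$ is infinite, $\beth_\omega(\sigma)<\lambda$ and $\mu^+<\lambda=\mathrm{cf}\,\lambda<\mu^\sigma$, then $\mathrm{univ}(\lambda,T)\ge\mu^\sigma$.

*Proof:* Pass to a countable non-simple reduct, as in 5.3. By 2.2(2), choose a regular $\theta$ with $\sigma<\theta<\beth_\omega(\sigma)$ and $\mathrm{Cov}(\lambda,\theta)$. Then $\theta^\sigma<\lambda$, so 2.2(1) and 5.2 apply. $\square_{6.1}$

**6.2 Corollary:** Relative to a supercompact cardinal, it is consistent that $\mathrm{CG}(\aleph_{\omega+1},\aleph_\omega)$ fails. So 2.2(1) does not extend in ZFC to $\lambda=\mu^+$ for singular $\mu$.

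*Proof:* Combine B(1) with 5.1. $\square_{6.2}$

**6.3 Remark:** We have not improved the results of [KjSh 447] on singular $\lambda$. We also do not know whether $\lambda>\beth_\omega$ is needed in A(2), or whether B(1) can hold for all countable simple theories.
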